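\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CQ}{\mathcal{C}_\Q}
\newcommand{\CQt}{\mathcal{C}_\Q^{\mathrm{top}}}
\newcommand{\Qt}{\Q[t^{\pm1}]}
\newcommand{\Zt}{\Z[t^{\pm1}]}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Rational Concordance of Two-Bridge Knots}
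\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{abstract}
J.~Lee determined which two-bridge knots of genus one are smoothly rationally slice. We extend this classification to the topological category, and to two-bridge knots of arbitrary genus whose Alexander polynomial is totally irreducible. Almost all two-bridge knots of each genus have this property. Apart from the slice double twist knots, only the amphichiral knots in this family are rationally slice, and the others are linearly independent up to mirror image. The proof recovers the knot from its first higher-order Alexander module, which we show is simple.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \textit{rationally slice} if it bounds a disk in a rational homology $4$-ball. Working with smooth or with locally flat disks gives two rational knot concordance groups and a surjection $\CQ\to\CQt$. Cha \cite{Cha07} made the first systematic study of rational concordance. Kawauchi \cite{Kaw09} proved that strongly negative amphichiral knots are smoothly rationally slice, although many of them are not slice.

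Two-bridge knots have been a test case for concordance since the work of Casson and Gordon \cite{CG86}. Lisca \cite{Lis07a,Lis07b} found their orders in the smooth concordance group by applying Donaldson's theorem to double branched covers. His argument does not apply to rational concordance, because the double branched cover of a rationally slice knot need not bound a rational ball. For the double twist knots $K_{m,n}$ with $mn\ne0$, which are the two-bridge knots of genus one, Lee \cite{Lee25} used covers of large prime degree instead. He proved that $K_{m,n}$ is rationally slice when $|m+n|\le1$ and has infinite order in $\CQ$ otherwise. His proof is smooth, and it needs definite fillings of all these covers. There are partial results on twist knots in the topological category, both for ordinary concordance \cite{LN01,Dav12} and for rational concordance \cite{Lee24,Lee25}.

We extend Lee's theorem to every genus and to locally flat disks. Call a polynomial \textit{totally irreducible} if it is irreducible over $\Q$ and no quotient of two distinct roots is a root of unity. Let $\mathcal F$ be the set of two-bridge knots which have genus one or have a totally irreducible Alexander polynomial.

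\begin{theorem}\label{thm-A}
For $K\in\mathcal F$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $K$ is smoothly rationally slice,
\item[(b)] $K$ is amphichiral, or $K=K_{m,n}$ with $|m+n|=1$,
\item[(c)] $K$ has finite order in $\CQt$.
\end{itemize}
\end{theorem}

We also determine all relations among these knots. Let $\mathcal S\subset\mathcal F$ consist of the knots that do not satisfy (b).

\begin{theorem}\label{thm-B}
A connected sum of knots in $\mathcal S$ is topologically rationally slice if and only if its summands can be matched into pairs of mirror images. Thus $\mathcal F$ generates a free abelian subgroup of both $\CQ$ and $\CQt$, and a basis consists of one knot from each mirror pair in $\mathcal S$.
\end{theorem}

In particular, rationally concordant knots in $\mathcal S$ are isotopic.

The family $\mathcal F$ is large. A two-bridge knot of genus $g$ bounds a linear plumbing of $2g$ unknotted annuli with $a_1,\dots,a_{2g}\neq0$ full twists, and we denote it by $K(a_1,\dots,a_{2g})$. Up to the convention for mirror images, $K_{m,n}=K(m,n)$.

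\begin{proposition}\label{prop-C}
For each $g$, the vectors $(a_1,\dots,a_{2g})$ with $K(a_1,\dots,a_{2g})\in\mathcal F$ have density one in $\Z^{2g}$. Moreover, $\mathcal F$ contains every two-bridge knot whose Alexander polynomial is irreducible and has a real root.
\end{proposition}

\begin{corollary}\label{cor-D}
The conditions of Theorem \ref{thm-A} are equivalent for every two-bridge knot of odd genus with irreducible Alexander polynomial.
\end{corollary}

Our obstruction is the first higher-order Alexander module of Cochran, Orr and Teichner \cite{COT03,Coc04}. For a two-bridge knot of genus $g$, it is a vector space of dimension $2g-2$ over a field of rational functions, with a semilinear action of the meridian. This action is a Magnus matrix, as in the work of Goda and Sakasai \cite{GS11}. The main step is to show that the module is simple when $g\ge2$. By an argument of Bergman \cite{Ber71}, a submodule would be a subbundle near the trivial character, away from that character itself. We exclude such a subbundle by computing a linking number. This is a local counterpart of results of Glover, Homer and Stong \cite{GHS82} on subbundles of the tangent bundle of projective space. Duality then forces the summands of a rationally slice knot to have isomorphic modules in pairs. Finally, we compute from the module the Reidemeister torsion of the double branched cover modulo $2$, and this determines the lens space. In genus one the module vanishes, and we use its Reidemeister torsion modulo norms instead.

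We do not obtain a classification of all two-bridge knots. Total irreducibility is needed in our proof of simplicity, and the following question is left open.

\begin{question}
Is every two-bridge knot of finite order in $\CQt$ either ribbon or amphichiral?
\end{question}

\subsection*{Organization}
Section \ref{sec-2} describes the infinite cyclic cover of a two-bridge knot and sets up the obstruction. Section \ref{sec-3} treats genus at least two, and Section \ref{sec-4} treats genus one. The results above are deduced in Section \ref{sec-5}.

\section{Rational slice obstruction via metabelian covers}\label{sec-2}

From now on, $4$-manifolds are topological. A bar denotes the involution that inverts group elements.

\subsection{The infinite cyclic cover}\label{sec-model}
Let $K=K(a_1,\dots,a_d)$ with $d=2g$. Let $\Delta$ be its Alexander polynomial, which has degree $d$, and let $M$ be its $0$-surgery. Cap off the plumbing to get a closed surface $\Sigma\subset M$. Orient the cores $\gamma_1,\dots,\gamma_d$ of the annuli so that $\gamma_k\cdot\gamma_{k+1}=1$.

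The complementary sutured manifold of an annulus with $a$ full twists is obtained from the product sutured manifold by $\pm a$-surgery on the core, relative to the product framing. Plumbing stacks complementary sutured manifolds \cite{Gab83}. After sliding disjoint curves past each other, we find that the infinite cyclic cover $\widetilde M$ is obtained from $\Sigma\times\R$ by such surgeries on the curves
$$\gamma_{k,n}=\gamma_k\times\{n\},\qquad n\equiv k \pmod 2.$$
The deck transformation $t$ is translation by $2$. Put $\Sigma_n=\Sigma\times\{n+\frac12\}$, and let $Y_n$ be the region between $\Sigma_{n-1}$ and $\Sigma_n$. Starting from a collar of either boundary component, one builds $Y_n$ by attaching a solid torus along a neighborhood of each $\gamma_{k,n}$. We orient its core $y_{k,n}$ so that $\gamma_{k,n}=a_ky_{k,n}$ in homology.

Put $A_\Z=H_1(\widetilde M;\Z)$ and $A=A_\Z\otimes\Q$. When a curve $x\subset\Sigma$ is moved up across level $n$, its class changes by $\varepsilon\sum_k(x\cdot\gamma_k)y_{k,n}$, where $\varepsilon=\pm1$ depends only on conventions. Hence
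\begin{equation}\label{eq-rec}
a_k(t-1)y_{k,n-1}=\varepsilon(y_{k+1,n}-y_{k-1,n}),
\end{equation}
where $y_{0,n}=y_{d+1,n}=0$. The module $A_\Z\cong\Zt/(\Delta)$ is torsion-free as a group. By \eqref{eq-rec}, it is generated by $y=y_{1,1}$, and also by the image of any one $H_1(\Sigma_n;\Z)$. Induction on $k$ gives $y_{k,n}=w_{k,n}\,y$, where $w_{k,n}\in\Zt$ has breadth $k-1$ and
\begin{equation}\label{eq-sym}
\overline{w_{k,n}}=(-1)^{k-1}t^{1-n}w_{k,n}.
\end{equation}

Each map $H_1(\Sigma_n;\Q)\to A$ is an isomorphism. The intersection forms give a single $t$-invariant symplectic form $\omega$ on $A$, and each lattice $H_1(\Sigma_n;\Z)$ is unimodular for it. This is Milnor's form \cite{Mil68}. It determines the Seifert form $\pm\omega((1-t)^{-1}\,\cdot\,,\cdot)$ and the Blanchfield form. Hence it determines the linking form on $A_\Z/(t+1)$, the first homology of the double branched cover. Negating $\omega$ negates all of these forms.

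\subsection{The obstruction}
\begin{lemma}\label{lem-W}
Suppose that a connected sum of knots is rationally slice. Then, for some $c\ge1$, there is a compact connected oriented $4$-manifold $W$ bounded by $c$ copies of the $0$-surgery of each summand, together with a homomorphism $\pi_1(W)\to\langle t\rangle$ that sends every meridian to $t$, such that $H_*(W;\Q(t))=0$.
\end{lemma}
\begin{proof}
The disk exterior $W_0$ is a rational homology circle. So there is an epimorphism $\pi_1(W_0)\to\Z$ that sends the meridian to some $c\ge1$, and the corresponding infinite cyclic cover has finite-dimensional rational homology \cite{Mil68}. Join collars of the $0$-surgeries of the summands along meridional solid tori. This gives a cobordism to the $0$-surgery of the sum, which we attach to $W_0$. By Mayer--Vietoris, the infinite cyclic cover still has finite-dimensional homology. Let $W$ be the $c$-fold cyclic cover.
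\end{proof}

Until the end of Section \ref{sec-4}, fix such a $W$ with $\partial W=M_1\sqcup\dots\sqcup M_N$, where $M_i$ is the $0$-surgery of a knot $K_i\in\mathcal S$. Our goal is to find two of these knots that are mirror images.

Fix one of their Alexander polynomials $\Delta$, and let $I$ be the set of indices of the knots with this polynomial. The remaining polynomials are coprime to $\Delta$. We write $A_i,\omega_i,y^i$ for the objects $A,\omega,y$ of $K_i$. By Milnor duality \cite{Mil68,Kaw76}, the submodule
$$P=\ker\Big(\bigoplus_{i\in I}A_i\longrightarrow H_1(W;\Qt)\Big)$$
is Lagrangian for $\bigoplus\omega_i$. For a nonconstant divisor $\delta$ of $\Delta$, put $E=\Qt/(\delta)$. Let $\HH_\delta$ be the set of module homomorphisms $f=(f_i)\colon\bigoplus_{i\in I}A_i\to E$ that vanish on $P$. We set $f_i=0$ for $i\notin I$.

The next lemma turns obstructions modulo $2$ into statements about pairs of knots.

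\begin{lemma}\label{lem-pairs}
Suppose that for each irreducible $\delta\mid\Delta$ there is a closed discrete subset $D\subset(0,\infty)$ with the following property: whenever $f\in\HH_\delta$ and $f_i\ne0$, some $j\ne i$ satisfies
$$\big|N_{E/\Q}\big(f_j(y^j)/f_i(y^i)\big)\big|\in D.$$
Then some $f\in\HH_\Delta$ has exactly two nonzero components $f_i,f_j$, both are isomorphisms, and $f_{i*}\omega_i=-f_{j*}\omega_j$.
\end{lemma}
\begin{proof}
Let $\delta$ be irreducible. The coordinates $x_i(f)=f_i(y^i)$ are $E$-linear functionals on $\HH_\delta$, and they span its dual. If $x_i$ and $x_j$ are nonzero and not proportional, then $N_{E/\Q}(x_j/x_i)$ is a nonconstant rational function on $\HH_\delta\otimes\R$. Its absolute value lies in $D$ only on a nowhere dense set. Choose $f\in\HH_\delta$ outside these finitely many sets and outside the kernels of the nonzero coordinates. The hypothesis shows that every nonzero coordinate is proportional to another nonzero coordinate. Thus $\dim_E\HH_\delta\le|I|/2$.

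Since $P$ is Lagrangian, $\sum_\delta\deg\delta\cdot\dim_E\HH_\delta=\deg\Delta\cdot|I|/2$. So equality holds for each $\delta$. This means that the coordinates are all nonzero and fall into proportional pairs, with no relation between different pairs. Let $\{i,j\}$ be such a pair for one $\delta$. The $\delta$-primary part of $P$ is the direct sum of a submodule supported away from $\{i,j\}$ and the graph of an isomorphism between the $\delta$-primary parts of $A_i$ and $A_j$. If $\Delta$ is reducible, the other primary part of $P$ is the annihilator of this one, so it has the same form. Hence $P$ is the direct sum of a submodule supported away from $\{i,j\}$ and the graph of an anti-isometry $u\colon A_i\to A_j$. Take any isomorphism $f_j$, and put $f_i=-f_ju$.
\end{proof}

Now let $f\in\HH_\delta$, where $\delta$ need not be irreducible. For large $s$, put $B=\Qt/(\delta^s)$, and identify $E$ with $\delta^{s-1}B$. Since $B$ is injective over itself, $f$ extends to $H_1(W;\Qt)\to B$. We obtain a homomorphism $\pi_1(W)\to\Gamma=B\rtimes\langle t\rangle$. As $t-1$ is invertible on $B$, its restriction to $\pi_1(M_i)$ is conjugate to the homomorphism which sends the meridian to $t$ and induces $f_i$.

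Let $\Bbbk$ be $\Q$ or $\CC$. Write $e^b$ for $b\in B$ viewed in the group ring $R=\Bbbk[B]$, and let $\K$ be the fraction field of $R$. The skew Laurent ring $\Lambda=\K[t^{\pm1}]$ is a principal ideal domain containing $\Bbbk\Gamma$, with skew field of fractions $\K(t)$.

The powers of the augmentation ideal of $R$ filter $\Bbbk\Gamma$ with zero intersection and with free $\Bbbk[t^{\pm1}]$-quotients. So the rank over $\K(t)$ of a matrix over $\Bbbk\Gamma$ is at least the rank of its image over $\Bbbk(t)$; this is Strebel's argument \cite{Str74}, see also \cite{COT03}. Therefore $H_*(W;\K(t))=0$, and $H_*(W;\Lambda)$ is finite-dimensional over $\K$. The same holds for $\partial W$.

The functor $H\mapsto H^\dagger=\overline{\operatorname{Ext}^1_\Lambda(H,\Lambda)}$ is an exact duality on such modules. Poincar\'e duality gives
\begin{equation}\label{eq-dual}
H_j(W,\partial W;\Lambda)\cong H_{3-j}(W;\Lambda)^\dagger,\qquad H_1(M_i;\Lambda)\cong H_1(M_i;\Lambda)^\dagger.
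\end{equation}

\begin{lemma}\label{lem-even}
A simple self-dual $\Lambda$-module has even multiplicity as a composition factor of $H_*(\partial W;\Lambda)$.
\end{lemma}
\begin{proof}
Its total multiplicity in the exact sequence of $(W,\partial W)$ is even. By \eqref{eq-dual}, it has equal multiplicities in $H_*(W;\Lambda)$ and $H_*(W,\partial W;\Lambda)$.
\end{proof}

We record the homology of the boundary. If $f_i=0$, then $H_*(M_i;\Lambda)=\K\otimes_\Q H_*(\widetilde M_i;\Q)$. We call such a module \textit{constant}. For $\Bbbk=\CC$, its composition factors have dimension one over $\K$.

Suppose instead that $f_i$ is onto $E$. Drop the index $i$, and use the same names for homology classes and their images in $E$. Put
$$q_{k,n}=\frac{e^{a_ky_{k,n}}-1}{e^{y_{k,n}}-1}\in R,\qquad Q_n=\prod_{k\equiv n\ (2)}q_{k,n}.$$
The augmentation of $q_{k,n}$ is $a_k\ne0$. The chain complex of $Y_n$ relative to either boundary component is simple homotopy equivalent to
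\begin{equation}\label{eq-rel}
\bigoplus_{k\equiv n\ (2)}\big(R\xrightarrow{\ q_{k,n}\ }R\big),
\end{equation}
placed in degrees $2$ and $1$. So $H_*(M;\Lambda)=H_*(\widetilde M;\K)=H_*(\Sigma_n;\K)$ for every $n$. This homology is concentrated in degree one, where it has dimension $d-2$.

\section{Knots of genus at least two}\label{sec-3}

In this section $\Delta$ is totally irreducible of degree $d\ge4$, and we take $\delta=\Delta$ and $\Bbbk=\CC$. We prove the following statement.

\begin{proposition}\label{prop-high}
There are $i\ne j$ in $I$ such that $K_j$ is the mirror image of $K_i$.
\end{proposition}

\subsection{Simplicity}
The ring $R$ is the union of the Laurent polynomial rings $\CC[B_0]$ over the full lattices $B_0\subset B$, and the inclusions between these rings are finite and \'etale. By a \textit{divisor} we mean a height-one prime $\p$ of $R$. Each $R_\p$ is a discrete valuation ring, $R=\bigcap_\p R_\p$, and the units of $R$ are the monomials $ce^b$. For a divisor $\p$, the elements $b$ such that $e^b$ is constant modulo $\p$ lie on one rational line.

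\begin{lemma}\label{lem-primes}
Let $\p$ be a nonzero prime of $R$.
\begin{itemize}
\item[(1)] If $t^m\p=\p$ for some $m\ge1$, then $e^b$ is constant modulo $\p$ for all $b\in E$.
\item[(2)] If $\p$ is a divisor and $0\ne F\in R$, then $t^n(F)\in\p$ for only finitely many $n\in\Z$.
\end{itemize}
Moreover, every element of $\K$ fixed by a positive power of $t$ is constant.
\end{lemma}
\begin{proof}
We follow Bergman \cite{Ber71}. Let $T(\p)\subset\Hom(B,\R)$ consist of the maps $b\mapsto v(e^b)$, where $v$ is a real valuation, trivial on $\CC$, of the fraction field of $R/\p$. This set is determined by the nonzero prime $\p\cap\CC[B_0]$ for any one $B_0$. By Bieri and Groves \cite{BG84}, it is a finite union of rational polyhedral cones, all of dimension $\dim R/\p<\dim_\Q B$.

Suppose that a positive power of $t$ preserves $T(\p)$. Then some $t^m$ preserves the span of each cone. The annihilator of a cone is therefore a nonzero $t^m$-invariant subspace of $B$. The roots of $\Delta$ have distinct $m$-th powers, so $t^m$ generates the algebra $\Qt/(\Delta^s)$. Thus this subspace is an ideal, and it contains the minimal ideal $E$. For $b\in E$ we get $v(e^b)=0$ for all $v$, so $e^b$ is constant modulo $\p$. This proves (1). It also shows that $T(\p)$ is not periodic when $\p$ is a divisor, since $\dim_\Q E>1$.

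For (2), choose $B_0$ with $F\in\CC[B_0]$. Only finitely many height-one primes of $\CC[B_0]$ contain $F$. If $F\in t^{-n}\p$ for infinitely many $n$, then two of the sets $T(t^{-n}\p)$ coincide, which is impossible. Finally, by (2), a nonzero element fixed by $t^m$ has valuation zero at every divisor. So it is a monomial $ce^b$ with $t^mb=b$, and then $b=0$.
\end{proof}

\begin{lemma}\label{lem-bundle}
Let $2\le r\le d/2$. On a ball about $0\in\CC^d$, there is no coherent subsheaf $\EE\subset\OO^d$ which is a subbundle of rank $r$ away from $0$ and whose fiber $\EE_z$ contains $z$ for all $z\ne0$.
\end{lemma}
\begin{proof}
Suppose that $\EE$ exists. For $\eta\in\CC^d\setminus\{0\}$, put
$$Z=\{z\ne0:\eta\in\EE_z\},\qquad Z'=\{z\ne0:\eta\perp\EE_z\},$$
using the standard Hermitian product. These disjoint sets are the zero loci of holomorphic sections of $\OO^d/\EE$ and $\EE^*$. By Sard's theorem, we can choose $\eta$ so that both sections are transverse to zero. Then $Z$ and $Z'$ are manifolds of dimensions $r$ and $d-r$, and their closures are analytic.

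\smallskip
\noindent\textbf{Claim 1.} The closure of $Z'$ contains $0$ and is smooth there.
\smallskip

Let $S$ be a small sphere about $0$, transverse to $Z$ and $Z'$. Let $\pi_z$ be the orthogonal projection onto $\EE_z$. Consider the section
$$\sigma(z,u)=\pi_z(\eta)-uz$$
of $\EE$ over $S\times[0,u_0]$, where $u_0$ is large. Its zero set is $Z'\cap S$ at $u=0$ and is empty at $u=u_0$. So the zero set of a small perturbation projects to a chain in $S$ bounded by $Z'\cap S$. On $(Z\cap S)\times[0,u_0]$ we have $\sigma=\eta-uz$. This has exactly one zero, lying over the positive multiple of $\eta$ in $S$; that point belongs to $Z$ because $z\in\EE_z$. The zero is nondegenerate, since $(z,u)\mapsto uz$ is an immersion there and both the source and the fiber have real dimension $2r$. Hence $Z\cap S$ and $Z'\cap S$ have linking number $\pm1$.

This linking number is the intersection multiplicity of the two closures at $0$, which is at least the product of their multiplicities (see \cite{Chi89}). Both multiplicities are therefore $1$, and the claim follows.

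\smallskip
\noindent\textbf{Claim 2.} The bundle $\EE$ is trivial on the punctured spectrum of $\OO_0$.
\smallskip

On the punctured spectrum of a regular local ring of dimension at least $3$, line bundles are trivial and $H^1(\OO)=0$. If $r=2$, then $\EE$ is an extension of a line bundle by $\OO z$, so it is trivial.

If $r\ge3$, then $\dim Z'\ge3$. The restriction $\EE|_{Z'}$ is the conormal bundle of $Z'$, which is trivial by Claim 1. We pass from $Z'$ to $\CC^d$ one smooth hypersurface at a time, by an argument of Horrocks \cite{Hor64}. Let $\mathcal G$ be a bundle on the punctured spectrum of a regular local ring of dimension at least $4$, and suppose that it is trivial on the smooth hypersurface $h=0$. Multiplication by $h$ is then onto on the finitely generated module $H^1(\mathcal G)$, so this module vanishes. Hence a frame along $h=0$ lifts to sections of $\mathcal G$. Their degeneracy divisor misses $h=0$, so it is empty. The claim follows.

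\smallskip
By Claim 2 and Hartogs' theorem, $\EE$ is spanned near $0$, away from $0$, by the columns of a holomorphic $d\times r$ matrix. If the rank of this matrix drops anywhere, it does so in codimension at most $d-r+1<d$. So it has rank $r$ at $0$ as well, and $\EE$ extends to a subbundle across $0$. The fiber at $0$ contains every line, by continuity along that line. This contradicts $r<d$.
\end{proof}

Let $K$ be a two-bridge knot with polynomial $\Delta$, and identify its module $A$ with $E\subset B$ by some isomorphism. Put
$$V=H_1(\widetilde M;\K),\qquad V_n=H_1(\Sigma_n;R).$$
The chain complex of $\Sigma_n$ has the form $R\xrightarrow{\xi}R^d\xrightarrow{\xi'}R$. Up to order and signs, the entries of both $\xi$ and $\xi'$ are $e^{x_1}-1,\dots,e^{x_d}-1$, where $x_1,\dots,x_d$ is a symplectic basis of $H_1(\Sigma_n;\Z)$. They form a regular sequence.

Away from the common zeros of these entries, $V_n$ is locally free. At a prime of $\CC[B_0]$ containing them, $\ker\xi'$ has depth at least $2$ and projective dimension $d-2>0$, while the ring has depth at least $4$. So there $V_n$ has depth at least $2$ and is not free. We conclude:
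\begin{itemize}
\item[(V1)] $V_n$ is reflexive; it embeds in $V$ and equals the intersection of its localizations $V_{n,\p}$ at divisors.
\item[(V2)] $V_n$ fails to be locally free at a character of $B$ exactly when the character is trivial on $H_1(\Sigma_n;\Z)$.
\end{itemize}
Note also that $tV_n=V_{n+2}$.

\begin{proposition}\label{prop-simple}
For $m\ge1$, the only $t^m$-invariant subspaces of $V$ are $0$ and $V$. Every $\K$-linear endomorphism of $V$ commuting with $t^m$ is a complex scalar.
\end{proposition}
\begin{proof}
Suppose that $V'$ is a proper nonzero invariant subspace. The twisted intersection form on $V$ is nonsingular and $t$-invariant. Replacing $V'$ by its orthogonal complement if necessary, we may assume $\dim V'\le d/2-1$.

View the $e^b$ as holomorphic functions on $\Hom(B,\CC)$, where $t$ acts linearly, and let $\OO_0$ be the ring of germs at the origin. All $q_{k,n}$ are units in $\OO_0$. So $\mathcal V=H_1(\Sigma_0;\OO_0)$ equals $H_1(\widetilde M;\OO_0)$, and $t$ acts on it. Let $\mathcal V'\subset\mathcal V$ be the saturated submodule determined by $V'$. The locus where $\mathcal V/\mathcal V'$ is not locally free is a $t^m$-invariant germ. Some nonzero $F\in R$ vanishes on it, because after inverting a suitable $F$ the module $V_0$ has a basis of which a subset spans $V'$.

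Each irreducible component of this germ is fixed by a power of $t$, so its ideal in $R$ satisfies the hypothesis of Lemma \ref{lem-primes}(1). Thus the germ lies in the annihilator $E^\circ$ of $E$. Restrict to a linear complement of $E^\circ$. There the entries of $\xi$ are local coordinates $z$, and $\mathcal V'$ is a subbundle away from $z=0$. Its preimage in $\ker\xi'\subset\OO^d$ has rank $\dim V'+1$ and contains $\xi=z$. This contradicts Lemma \ref{lem-bundle}.

An endomorphism commuting with $t^m$ has a $t^m$-invariant characteristic polynomial. By Lemma \ref{lem-primes}, it has an eigenvalue in $\CC$. The eigenspace is invariant, so it is all of $V$.
\end{proof}

\subsection{Isomorphic modules}
\begin{lemma}\label{lem-jump}
A divisor $\p$ contains $q_{k,n}$ for at most one pair $(k,n)$. We have $V_{n-1,\p}\ne V_{n,\p}$ if and only if $Q_n\in\p$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the residue field at $\p$. If $q_{k,n}\in\p$, then $e^{y_{k,n}}$ is a nontrivial root of unity in $\kappa$. If also $q_{l,n'}\in\p$, then $w_{k,n}=c\,w_{l,n'}$ modulo $\Delta$ for some $c\in\Q^\times$. By \eqref{eq-sym}, $t^{n-n'}=\pm1$ modulo $\Delta$, so $n=n'$. The two polynomials have the same center and breadth less than $d$, so their equality holds in $\Qt$. Hence $k=l$.

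If $Q_n\notin\p$, the two localizations agree by \eqref{eq-rel}. Suppose that $q_{k,n}\in\p$. The solid torus around $y_{k,n}$ is $\kappa$-acyclic, and the other solid tori of $Y_n$ do not affect homology over $\kappa$. Thus
$$H_2(Y_n;\kappa)\cong H_2(\Sigma,\gamma_k;\kappa)\cong H^0(\Sigma\setminus\gamma_k;\kappa)=0.$$
The last equality holds because $H_1(\Sigma\setminus\gamma_k)$ has image of rank $d-1>1$ in $B$. The same argument gives $H^2(Y_n;\kappa)=0$.

The first vanishing shows that $H_1(Y_n;R_\p)$ is torsion-free, so it embeds in $V$. The second, with duality and Nakayama's lemma, gives $H_1(Y_n,\partial Y_n;R_\p)=0$. Therefore $H_1(Y_n;R_\p)=V_{n-1,\p}+V_{n,\p}$. Since $H_0(\Sigma_{n-1};R_\p)=0$, the quotient of this module by $V_{n-1,\p}$ is $R_\p/(q_{k,n})\ne0$.
\end{proof}

Let $K'$ be another two-bridge knot with polynomial $\Delta$, with its own identification $A'=E$. We use primes for its objects. Put
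$$U=H_1(\widetilde M;\CC(A_\Z))\subset V,\qquad U_n=H_1(\Sigma_n;\CC[A_\Z])=U\cap V_n,$$
where $\CC(A_\Z)$ is the fraction field of $\CC[A_\Z]$.

\begin{lemma}\label{lem-iso}
Let $\Phi\colon V\to V'$ be an isomorphism of $\Lambda$-modules. After translating the index $n$ for $K'$, the following hold for all $n$.
\begin{itemize}
\item[(1)] $H_1(\Sigma_n;\Z)=H_1(\Sigma'_n;\Z)$ in $E$. In particular, $A_\Z=A'_\Z$.
\item[(2)] $Q'_n=\pm e^{b}Q_n$ for some $b\in A_\Z$.
\item[(3)] $\Phi(U_n)=U'_n$.
\end{itemize}
\end{lemma}
\begin{proof}
There is $0\ne F\in R$ such that $\Phi(V_n)$ and $V'_n$ agree after inverting $F$, for $n=0,1$. Apply powers of $t$ and Lemma \ref{lem-primes}(2). We find that, for each divisor $\p$, the sequences $\Phi(V_{n,\p})$ and $V'_{n,\p}$ agree when $|n|$ is large. Each of them changes at most once, by Lemma \ref{lem-jump}. So $\p$ contains some $q_{k,n}$ if and only if it contains some $q'_{l,n'}$.

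In that case $y_{k,n}$ is a rational multiple of $y'_{l,n'}$. Write $y'=uy$ with $u\in E^\times$. Then \eqref{eq-sym} gives $\bar u/u=\pm t^{n'-n}$, so $n'-n$ does not depend on $\p$. Translate the index so that it is zero. Now the two sequences agree for all $n$ and $\p$. By (V1) we have $\Phi(V_n)=V'_n$, and (V2) gives (1). The elements $Q_n,Q'_n\in\Z[A_\Z]$ vanish simply along the same divisors, so their ratio is a monomial. Their leading coefficients for an ordering of $B$ are $\pm1$. This gives (2).

Since $V'_0=\bigoplus_{\beta\in B/A_\Z}e^\beta U'_0$, there is a unique finite decomposition $\Phi=\sum_\beta\Phi_\beta$ into $\K$-linear maps with $\Phi_\beta(U)\subset e^\beta U'$. We have $t\Phi_\beta t^{-1}=\Phi_{t\beta}$. So each $\Phi_\beta$ commutes with a power of $t$, and by Proposition \ref{prop-simple} it is a constant multiple of $\Phi$. Hence only one $\beta$ occurs, and $t\beta=\beta$. As $t-1$ is bijective on both $A_\Z$ and $B$, we get $\beta=0$. Thus $\Phi(U)=U'$, which gives (3).
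\end{proof}

\subsection{Recovering the lens space}
Let $L=L(p,q)$ be the double branched cover of $K$, and put $G=H_1(L)=A_\Z/(t+1)$. This is a cyclic group of odd order. Let $\alpha,\beta\in G$ be the classes of the cores of the genus one Heegaard splitting. Each of them generates $G$.

Let $M^{(2)}$ be the double cyclic cover of $M$. A nontrivial character $\chi\colon G\to\CC^\times$ defines a character of $M^{(2)}$ that is trivial on the lifted meridian. We normalize Reidemeister torsion so that the complex \eqref{eq-rel} has torsion $Q_n$. The symbol $\doteq$ means equality up to a factor in $\pm\chi(G)$.

\begin{lemma}\label{lem-torsion}
The manifold $M^{(2)}$ is $\chi$-acyclic, and
$$\tau(M^{(2)},\chi)\doteq\frac{\ell(\chi)}{(\chi(\alpha)-1)(\chi(\beta)-1)},\qquad\text{where }\ell(\chi)\in1+2\Z[\chi(G)].$$
\end{lemma}
\begin{proof}
The lens space is $\chi$-acyclic with torsion $(\chi(\alpha)-1)^{-1}(\chi(\beta)-1)^{-1}$ \cite{Mil66}. Let $X\subset L$ be the exterior of the branch knot, with meridian $\mu$ and null-homologous longitude $\lambda$. The character is trivial on $\partial X$. Since $L$ is acyclic, $H_*(X;\chi)$ has basis $\mu,[\partial X]$. Write $\lambda=\ell(\chi)\mu$. The manifolds $L$ and $M^{(2)}$ are obtained from $X$ by attaching a $2$-cell, along $\mu$ and $\lambda$ respectively, and then a $3$-cell. So if $\ell(\chi)\ne0$, then $M^{(2)}$ is acyclic and its torsion is $\ell(\chi)\tau(L,\chi)$.

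The branching involution of $L$ is induced by complex conjugation on $S^3\subset\CC^2$. Hence the branch knot lifts to $p$ disjoint great circles, and any two of them have linking number $\pm1$; compare \cite{Bur75,Wal05}. In the exterior of this link, a lift of $\lambda$ is homologous to $\sum_{h\in G}n_h\,h\mu$, with $n_h=\pm1$ for $h\ne0$. Projecting to $X$ gives $\sum n_h=0$. Thus
\[
\ell(\chi)=\sum_{h\ne0}n_h(\chi(h)-1)\equiv\sum_{h\ne0}(\chi(h)-1)=-p\equiv1\pmod 2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-mirror}
If $V\cong V'$ and $\omega'=-\omega$ on $E$, then $K'$ is the mirror image of $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-iso}, we may identify $U_n$ with $U'_n$ compatibly with $t$. We also have $G=G'$, and the two linking forms are opposite.

Fix $\chi\ne1$, and let $R_\chi$ be the localization of $\CC[A_\Z]$ at $\chi$. The character is nontrivial on $H_1(\Sigma_n)$. So $C_*(\Sigma_n;R_\chi)$ is homotopy equivalent to the free module $U_n\otimes R_\chi$ in degree one. The map $t^2$ fixes $\chi$ and induces a linear isomorphism $H_1(\Sigma_0;\chi)\to H_1(\Sigma_4;\chi)$. Lift it to an $R_\chi$-linear map $J\colon U_0\otimes R_\chi\to U_4\otimes R_\chi$, and realize $J$ by a chain map.

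Let $\iota_0,\iota_4$ be the inclusions of $\Sigma_0,\Sigma_4$ into $Y_1\cup\dots\cup Y_4$. The manifold $M^{(2)}$ is obtained by identifying these two surfaces. So the mapping cone of $\iota_0-\iota_4J$ reduces at $\chi$ to a complex that is simple homotopy equivalent to $C_*(M^{(2)};\chi)$. The cone is therefore acyclic over $R_\chi$, and its torsion is a unit whose value at $\chi$ is $\tau(M^{(2)},\chi)$. Over the fraction field, $\iota_0$ is an equivalence with torsion $Q_1Q_2Q_3Q_4$. Hence the torsion of the cone is
$$Q_1Q_2Q_3Q_4\,\det(1-J),$$
where $J$ is regarded as an endomorphism of $U$. The same $J$ can be used for $K'$. By Lemma \ref{lem-iso}(2), we get $\tau(M^{(2)},\chi)\doteq\tau(M'^{(2)},\chi)$.

Multiply this equation by its complex conjugate, apply Lemma \ref{lem-torsion}, clear denominators and reduce modulo $2$. The result is
$$\big(\chi(\alpha)+\bar\chi(\alpha)\big)\big(\chi(\beta)+\bar\chi(\beta)\big)\equiv\big(\chi(\alpha')+\bar\chi(\alpha')\big)\big(\chi(\beta')+\bar\chi(\beta')\big)\pmod2.$$
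This also holds for $\chi=1$. Since $|G|$ is odd, the element
$$[\alpha+\beta]+[-\alpha-\beta]+[\alpha-\beta]+[-\alpha+\beta]\in\F_2[G]$$
is the same for the two knots. The classes $\pm(\alpha+\beta)$ and $\pm(\alpha-\beta)$ are distinct, so this element determines them as an unordered pair. It follows that $\{\pm\alpha,\pm\beta\}=\{\pm\alpha',\pm\beta'\}$.

Up to a universal sign, the self-linking numbers of the two cores of $L(p,q)$ are $q/p$ and $q^{-1}/p$. The linking forms are opposite, so $q'\equiv-q^{\pm1}\pmod p$. By Schubert's classification \cite{Sch56}, $K'$ is the mirror image of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-high}]
Let $f\in\HH_\Delta$ with $f_i\ne0$. The module $H_1(M_i;\Lambda)$ is self-dual, and it is simple by Proposition \ref{prop-simple}. Its dimension is at least $2$, so it is not a composition factor of a constant module. By Lemma \ref{lem-even}, it is isomorphic to $H_1(M_j;\Lambda)$ for some $j\ne i$ with $f_j\ne0$.

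By Lemma \ref{lem-iso}(1), the maps $f_i$ and $f_j$ carry an $\omega_i$-unimodular lattice and an $\omega_j$-unimodular lattice onto the same lattice in $E$. Comparing covolumes, we see that $|N_{E/\Q}(f_j(y^j)/f_i(y^i))|$ is a number depending only on $i$ and $j$. So Lemma \ref{lem-pairs} applies with $D$ finite. Now take the $f$ that it provides. The two nonconstant modules are isomorphic by the first paragraph, and Lemma \ref{lem-mirror} completes the proof.
\end{proof}

\section{Double twist knots in the topological category}\label{sec-4}

In this section $\Delta$ has degree two and $\Bbbk=\Q$.

\begin{proposition}\label{prop-low}
There are $i\ne j$ in $I$ such that $K_j$ is the mirror image of $K_i$.
\end{proposition}

We use Milnor's duality theorem for torsion \cite{Mil62}, which holds for topological manifolds \cite[Essay III]{KS77}. Cha, Friedl and Kim \cite{CFK11} use torsion modulo norms in a similar way for homology cylinders. See also Gilmer and Livingston \cite{GL13} for related conditions on genus one slice knots.

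Let $f\in\HH_\delta$, and suppose that every nonzero $f_i$ is onto $E$. For such an index, let $K_i=K(a_1^i,a_2^i)$, and let $y^i_1,y^i_2\in E$ be the images of $y_{1,1},y_{2,2}$. They are units by \eqref{eq-rec}. Write $[b]$ for the orbit of $b\in B\setminus\{0\}$ under $\pm t^\Z$, and let $\mathcal B$ be the set of orbits.

\begin{lemma}\label{lem-parity}
In $\F_2[\mathcal B]$ we have $\displaystyle\sum_{f_i\ne0}\big([y^i_1]+[a^i_1y^i_1]+[y^i_2]+[a^i_2y^i_2]\big)=0$.
\end{lemma}
\begin{proof}
We first define a homomorphism $\nu\colon\K^\times\to\Z[\mathcal B]$. For a full lattice $B_0$, the group $\Q(B_0)^\times$ modulo monomials is free on the irreducible polynomials. The cyclotomic polynomials in $e^b$, with $b$ primitive in $B_0$, span a summand. By M\"obius inversion, this summand also has the basis $e^b-1$, where $b$ runs over $B_0\setminus\{0\}$ up to sign. Set $\nu(e^b-1)=[b]$, and let $\nu$ vanish on monomials and on all other irreducibles. The latter remain coprime to every $e^b-1$ when $B_0$ is enlarged, so $\nu$ is well defined on $\K^\times$. It is invariant under $t$ and under the involution.

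Applying $\nu$ to the highest and lowest coefficients gives homomorphisms $\nu^+,\nu^-$ on $\K(t)^\times$. They vanish on $\pm\Gamma$ and are exchanged by the involution. We apply them to torsions through the Dieudonn\'e determinant. The difference $\theta=\nu^+-\nu^-$ vanishes on the units of $\Lambda$. So it defines an additive function on $\Lambda$-modules of finite length, evaluated on square presentation matrices. We have $\theta(H^\dagger)=-\theta(H)$ and
$$\theta(\tau(W))=\pm\sum_j(-1)^j\theta(H_j(W;\Lambda)).$$

We claim that $\theta$ vanishes on every subquotient $H$ of a constant module. If $C$ is a matrix for the action of $t$ on $H$, then $\theta(H)=-\nu(\det C)$. After a finite extension of the field of constants, $H$ has a filtration whose quotients are spanned by vectors on which $t$ acts by constants. Thus $\det C=c\,t(F)/F$ over that extension, with $c$ constant. Taking norms, a positive power of $\det C$ has this form over $\K$. So $\nu(\det C)=0$.

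In the present case $H_*(\partial W;\Lambda)$ is constant, because the components with $f_i\ne0$ contribute nothing. The exact sequence of the pair and \eqref{eq-dual} give $\theta(H_j(W;\Lambda))=-\theta(H_{3-j}(W;\Lambda))$. Hence $\theta(\tau(W))$ is even. By duality for torsion, $\tau(\partial W)=\tau(W)\overline{\tau(W)}$, so $\nu^+(\tau(\partial W))$ is even.

If $f_i=0$, then $\tau(M_i)\in\Q(t)$ contributes nothing. If $f_i\ne0$, then the torus $\Sigma$ is acyclic with trivial torsion, and $\tau(M_i)=q_{1,1}q_{2,2}$ by \eqref{eq-rel}. This gives the stated sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-low}]
For $K(a_1,a_2)$ we have $\Delta=h(t-1)^2+t$ with $h=a_1a_2$. So $h$ is the same for all $i\in I$. Equation \eqref{eq-rec} gives
\begin{equation}\label{eq-omega}
\omega(y_{k,n},ty_{k,n})=\frac{\varepsilon}{a_kh}\qquad(k=1,2).
\end{equation}

If $h=1$, all the knots are trefoils. The quadratic form $\omega_i(x,tx)$ is then definite, being invariant under a rotation of order $6$, and its sign records the handedness of $K_i$. The sum of these forms vanishes on $P\neq0$, so both trefoils occur. The values $h=-1,-2$ give the figure-eight and stevedore knots, which are not in $\mathcal S$. So assume that $h\ne\pm1,-2$. Then no root of $\Delta$ is a root of unity. If $\Delta$ is reducible, then $h=-r(r+1)$ with $r\ge2$, and the roots are $((r+1)/r)^{\pm1}$.

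Let $\delta$ be $\Delta$ or a linear factor of it. Put $w=t-1$, and work in the group ring of $E^\times/\pm t^\Z$ over $\F_2$. We have $[y^i_2]=[a^i_1wy^i_1]$ and $[hw^2]=1$. So the $i$-th term in Lemma \ref{lem-parity} equals $(1+[w]^{-1})([y^i_1]+[y^i_2])$.

The class $[h]$ has infinite order. For $\delta=\Delta$ this follows by taking norms, and for linear $\delta$ it follows from $r\ge2$. Thus $[w]$ has infinite order, and $1+[w]^{-1}$ is not a zero divisor. We obtain
\begin{equation}\label{eq-match}
\sum_{f_i\ne0}\big([y^i_1]+[y^i_2]\big)=0.
\end{equation}

Next we check that $[y^i_1]\ne[y^i_2]$. Otherwise $a^i_1w=\pm t^n$ in $E$. For $\delta=\Delta$, dividing by the conjugate equation gives $t^{2n-1}=-1$, which is false. For linear $\delta$, the equation says that $|a^i_1|$ is $r$ times a power of $(r+1)/r$. Then $|a^i_1|\in\{r,r+1\}$ and $|a^i_1+a^i_2|=1$, contrary to $K_i\in\mathcal S$.

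So in \eqref{eq-match}, the term $[y^i_1]$ cancels against a term with index $j\ne i$. For irreducible $\delta$, the ratio $f_j(y^j)/f_i(y^i)$ therefore lies in a fixed finite union of cosets of $t^\Z$, and the hypothesis of Lemma \ref{lem-pairs} holds.

Take the $f\in\HH_\Delta$ that the lemma provides, supported on $\{i,j\}$. By \eqref{eq-match}, $y^j_1=\pm t^ny^i_k$ for some $n$ and $k$. The two symplectic forms on $E$ are opposite, so \eqref{eq-omega} gives $a^j_1=-a^i_k$. Since the products are both $h$, we have $\{a^j_1,a^j_2\}=\{-a^i_1,-a^i_2\}$. Hence $K_j$ is the mirror image of $K_i$.
\end{proof}

\section{Proofs of the main results}\label{sec-5}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Two-bridge knots are invertible, so the sum of a mirror pair is smoothly slice. Conversely, suppose that a nonempty sum of knots in $\mathcal S$ is topologically rationally slice. Take $W$ from Lemma \ref{lem-W}. By Proposition \ref{prop-high} or \ref{prop-low}, two of its boundary knots are mirror images. Knots in $\mathcal S$ are chiral, so these two come from different summands. Remove the two summands and use induction.
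\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The knots $K_{m,n}$ with $|m+n|=1$ are smoothly slice \cite{Sie75}. A nontrivial amphichiral two-bridge knot is hyperbolic and invertible. It is therefore strongly negative amphichiral \cite{Kaw79}, and hence smoothly rationally slice \cite{Kaw09}. So (b) implies (a). Clearly (a) implies (c). By Theorem \ref{thm-B}, every knot in $\mathcal S$ has infinite order in $\CQt$, so (c) implies (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-C}]
We may assume $g\ge2$. Treat the $a_k$ as variables. The Conway polynomial $1+c_1z^2+\dots+c_gz^{2g}$ is the continuant of $a_1z,\dots,a_{2g}z$. Let $c'_1z+\dots+c'_gz^{2g-1}$ be the continuant with the last entry omitted. The Euclidean algorithm recovers the $a_k$ from these two polynomials, so $\Q(a)=\Q(c,c')$. Thus the $c_k,c'_k$ are algebraically independent, and the Galois group of $\Delta$ over $\Q(a)$ is that of the generic reciprocal polynomial, namely $\Z_2\wr S_g$. By Hilbert's irreducibility theorem, the group is the same for a density one set of integer vectors.

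For such a vector, $\Delta$ is irreducible. Suppose that $\lambda/\lambda'$ is a root of unity for two distinct roots. If $\lambda'\ne\lambda^{-1}$, some automorphism fixes $\lambda$ and inverts $\lambda'$, so $\lambda\lambda'$ is a root of unity too. In either case $\lambda$ is a root of unity. This is impossible, because the Galois group is not abelian.

For the second statement, let $\lambda$ be a real root of an irreducible $\Delta$. If $\Delta$ is not totally irreducible, then $r=[\Q(\lambda):\Q(\lambda^m)]>1$ for some $m\geq1$. The norm of $\lambda$ to $\Q(\lambda^m)$ is real and equals $\lambda^r$ times a root of unity. So $\lambda^r\in\Q(\lambda^m)$, and $\lambda^r$ has degree at most $2g/r$. It follows that $\Delta$ is a polynomial in $t^r$. But the Alexander polynomial of an alternating knot has no gaps \cite{Mur58}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-D}]
If $\Delta$ has a real root, apply Proposition \ref{prop-C} and Theorem \ref{thm-A}. Otherwise the roots off the unit circle come in quadruples. As $\deg\Delta\equiv2\pmod4$, there is a root on the unit circle, and it is simple. The signature function is then nonzero on an interval. So $K$ is neither amphichiral nor slice, and it has infinite order in $\CQt$ \cite{CK02}. All three conditions fail.
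\end{proof}

\begin{remark}
The rational ball enters the proof only through Lemma \ref{lem-W}. So the $0$-surgeries of the basis knots in Theorem \ref{thm-B} are also linearly independent in the topological version of Kawauchi's $\widetilde H$-cobordism group \cite{Kaw76}. See \cite{KPT26} for recent work on this group.
\end{remark}

\end{document}
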